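\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the B\'ar\'any--Schneider theorems\\ on typical bodies of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bd}{{\rm bd}\,}
\newcommand{\inn}{{\rm int}\,}

\begin{document}

\maketitle

\begin{abstract}
B\'ar\'any and Schneider proved that most convex bodies of constant width $1$ in $\R^n$, in the sense of Baire category, have all curvatures equal to $1$ at almost every boundary point. The central step of their proof is an approximation theorem, obtained from a Lipschitz continuous completion procedure. We replace this step by an argument of a few lines: take a finite subset of the body, add a small piece of the intersection of the unit balls centred at its points, and complete the resulting set in an arbitrary way. This leads to short proofs of all their results on typical curvature. Apart from elementary convexity, only Baire's theorem and Aleksandrov's differentiability theorem are used.

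\vspace{2mm}

\noindent 2020 {\it Mathematics subject classification}: Primary 52A20, Secondary 53A07, 54E52
\end{abstract}

\section{Introduction}

The curvatures of a convex surface exist almost everywhere, by a theorem of Aleksandrov \cite{Ale39}, and on a surface that is typical in the sense of Baire category they take extreme values. Zamfirescu \cite{Zam80} showed that they vanish almost everywhere. Adiprasito \cite{Adi12} found points where all of them are infinite, and Schneider \cite{Sch15} proved that such points form an uncountable dense set.

For a body of constant width $1$, the radii of curvature are confined to the interval $[0,1]$, and again the extreme values are the typical ones. In the plane this is due to Zamfirescu \cite{Zam94}. In every dimension $n\ge2$, B\'ar\'any and Schneider \cite{BS15} established the next two theorems, in which $\Hc^{n-1}$ denotes $(n-1)$-dimensional Hausdorff measure.

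\begin{Theorem}\label{T1}
Let $K$ be a typical body of constant width $1$ in $\R^n$. Then at $\Hc^{n-1}$-almost every normal vector $u\in\Sn$, the radii of curvature of $K$ are all equal to $1$, or one of them vanishes.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $K$ be a typical body of constant width $1$ in $\R^n$. Then at $\Hc^{n-1}$-almost every point of $\bd K$, the radii of curvature are all equal to $1$. The points at which they all vanish form an uncountable dense subset of $\bd K$.
\end{Theorem}

Both are derived in \cite{BS15} from a statement about upper and lower radii of curvature that holds at every boundary point. The aim of this note is a simpler proof of all three results. The pointwise statement is contained in Theorem \ref{T3} below.

What has to be found is a substitute for the approximation of planar bodies by Reuleaux polygons. In $\R^3$, dense families of a similar kind have been constructed by Sallee \cite{Sal70} and Hynd \cite{Hyn23}. For general $n$, B\'ar\'any and Schneider saw that it is enough to control a part of the boundary, and that this part can be taken from an intersection of finitely many unit balls. To produce such a body, they smooth the given one, discretize its lower half, and apply the generalized B\"uckner completion of Moreno and Schneider \cite{MS13}. They need the Lipschitz continuity of this completion, a description of its individual steps, and an estimate for normal vectors on a circumscribed cylinder. We know of no other proof of the theorems in general dimension.

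We retain the idea of approximating locally by finite intersections of unit balls. The outline of the category argument and the use of antipodal points in Theorem \ref{T2} are also taken from \cite{BS15}. The new point is that no special completion is required. If the set to be completed contains both the desired piece and the centres of the balls, then \emph{every} completion preserves the piece, and every completion is close to the given body. Moreover, we run the category argument with plane sections only. Tangential radii of curvature can then be dealt with by one inequality, without curvature indicatrices.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains what we need about radii of curvature. The approximation theorem is proved in Section \ref{sec4} and the main results in Section \ref{sec5}. An appendix supplies a proof of the classical fact that completions exist.

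\section{Preliminaries}\label{sec2}

Throughout, $n\ge2$. The closed ball in $\R^n$ of radius $r$ about $z$ is $B(z,r)$, and $\Sn$ is the unit sphere. A convex body $K$ has support function $h(K,\cdot)$, and the Hausdorff distance is
$$ \delta(K,L)=\max_{u\in\Sn}|h(K,u)-h(L,u)|. $$
If $u$ is an outer unit normal vector of $K$ at $x\in\bd K$, we call $(x,u)$ a \emph{support element}. If $x$ determines $u$, then $x$ is a \emph{smooth} point, and $K$ is smooth if all its boundary points are. A boundary point that lies in a ball contained in $K$ is smooth. General background can be found in \cite{Sch14}.

Let $\W$ be the set of convex bodies $K\subset\R^n$ of constant width $1$, that is, with
\begin{equation}\label{width}
h(K,w)+h(K,-w)=\|w\|\qquad\text{for all } w\in\R^n.
\end{equation}
The metric space $(\W,\delta)$ is complete. A property holds for a \emph{typical} $K\in\W$ if the bodies without it lie in a countable union of nowhere dense sets. By Baire's theorem, the bodies having the property are then dense.

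Each $K\in\W$ has diameter $1$. If $(x,u)$ and $(z,-u)$ are support elements of $K$, then $\langle x-z,u\rangle=1\ge\|x-z\|$, so that $z=x-u$. Hence $K$ is strictly convex, and
\begin{equation}\label{outer}
K\subset B(x-u,1).
\end{equation}

The following completion theorem is classical; see \cite[\S64]{BF34}, \cite{CG83} or the Appendix.

\begin{Lemma}\label{Lcomp}
Every set of diameter at most $1$ in $\R^n$ is contained in a member of $\W$.
\end{Lemma}

As noted in \cite{BS15}, Klee's theorem \cite{Kle59} on typical smoothness carries over to $\W$.

\begin{Lemma}\label{Lsmooth}
A typical $K\in\W$ is smooth.
\end{Lemma}

\begin{proof}
For $k\in\mathbb N$, consider the bodies in $\W$ that have support elements $(x,u)$, $(x,u')$ with $\|u-u'\|\ge1/k$. They form a closed set. It has empty interior, since each $K\in\W$ is the limit, as $\sigma\downarrow0$, of the smooth bodies $(1-\sigma)K+\sigma B(0,1/2)\in\W$.
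\end{proof}

\section{Radii of curvature}\label{sec3}

In this section $K\in\W$ is smooth and $(x,u)$ is a support element of $K$. Let $E$ be the orthogonal projection of $K-x$ to $u^\perp$, and put
$$ f(y):=\min\{\eta: x+y-\eta u\in K\},\qquad y\in E. $$
By strict convexity, $x-u/2\in\inn K$. Therefore $E$ is a neighbourhood of $0$ in $u^\perp$, and a point $x+y-\eta u$ sufficiently close to $x$ belongs to $K$ precisely if $\eta\ge f(y)$, and to $\inn K$ precisely if $\eta>f(y)$. The function $f$ is convex. It is continuously differentiable near $0$, with $f(0)=0$ and $\nabla f(0)=0$, and (\ref{outer}) gives $f(y)\ge\|y\|^2/2$.

Let $t\in u^\perp$ be a unit vector. The lower and upper \emph{sectional radii of curvature} in direction $t$ are
$$ \varrho_i(t):=\liminf_{\tau\downarrow0}\frac{\tau^2}{2f(\tau t)},\qquad
\varrho_s(t):=\limsup_{\tau\downarrow0}\frac{\tau^2}{2f(\tau t)}. $$
They belong to the section of $K$ with the plane $x+{\rm lin}\{u,t\}$. The \emph{tangential} radii $\bar\varrho_i(t)$, $\bar\varrho_s(t)$ belong to the projection of $K$ to this plane. They are given by the same formulas, with $f(\tau t)$ replaced by
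$$ f_t(\tau):=\min\{f(y):y\in E,\ \langle y,t\rangle=\tau\}. $$
When the lower and upper values agree, the radius exists and is written $\varrho(t)$ or $\bar\varrho(t)$, respectively. These are the radii considered in \cite{BS15}. As $x$ and $u$ determine each other, we may speak of radii at $x$ or at $u$.

From $\tau^2/2\le f_t(\tau)\le f(\tau t)$ we get
\begin{equation}\label{compare}
0\le\varrho_i(t)\le\bar\varrho_i(t),\qquad \varrho_s(t)\le\bar\varrho_s(t)\le1.
\end{equation}
In particular, $\varrho(t)=1$ implies $\bar\varrho(t)=1$, and $\bar\varrho(t)=0$ implies $\varrho(t)=0$. We shall obtain Theorems \ref{T1} and \ref{T2} for both kinds of radii.

The support function enters through
$$ g(v):=h(K-x,u+v)=\max_{y\in E}\,\big(\langle y,v\rangle-f(y)\big)\ge0,\qquad v\in u^\perp. $$
Thus $g$ is the Legendre transform of $f$, and we have Young's inequality
\begin{equation}\label{young}
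f(y)+g(v)\ge\langle y,v\rangle,\qquad\text{with equality if } v=\nabla f(y).
\end{equation}

Aleksandrov's theorem says that a convex function has a second-order Taylor expansion almost everywhere. We use it in two standard forms (\cite{Ale39}; see also \cite[Section 2.6]{Sch14}). For $\Hc^{n-1}$-almost every $x\in\bd K$ there is a positive semidefinite symmetric map $C$ of $u^\perp$ with
\begin{equation}\label{Af}
f(y)=\tfrac12\langle Cy,y\rangle+o(\|y\|^2);
\end{equation}
such points $x$ are called \emph{normal}. For $\Hc^{n-1}$-almost every $u\in\Sn$ there is a positive semidefinite symmetric map $A$ of $u^\perp$ with
\begin{equation}\label{Ag}
g(v)=\tfrac12\langle Av,v\rangle+o(\|v\|^2);
\end{equation}
its eigenvalues are the principal radii of curvature at $u$.

The first two parts of the next lemma are familiar properties of the Legendre transform.

\begin{Lemma}\label{Ldual}
{\rm (a)} If $(\ref{Ag})$ holds and $At=0$ for a unit vector $t$, then $\bar\varrho(t)=\varrho(t)=0$.

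\noindent{\rm (b)} If $(\ref{Ag})$ holds and $A$ is invertible, then $(\ref{Af})$ holds with $C=A^{-1}$.

\noindent{\rm (c)} If $(\ref{Af})$ holds with $C=I$, the identity, then all radii of curvature at $x-u$ vanish.
\end{Lemma}

\begin{proof}
(a) Fix $\lambda>0$. With $v=\lambda\tau t$, (\ref{young}) gives
$$ f_t(\tau)\ge\lambda\tau^2-g(\lambda\tau t)=\lambda\tau^2+o(\tau^2). $$
Hence $\bar\varrho_s(t)\le1/(2\lambda)$, and we let $\lambda\to\infty$.

(b) With $v=A^{-1}y$, (\ref{young}) gives $f(y)\ge\frac12\langle A^{-1}y,y\rangle+o(\|y\|^2)$. For the reverse estimate, fix $0<\lambda<1$ and take $v=\nabla f(y)$, which tends to $0$ with $y$. For small $y$, completing the square yields
$$ f(y)=\langle y,v\rangle-g(v)\le\langle y,v\rangle-\frac\lambda2\langle Av,v\rangle\le\frac1{2\lambda}\langle A^{-1}y,y\rangle. $$
Since $\lambda$ can be arbitrarily close to $1$, the assertion follows.

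(c) Let $g^-$ be the function $g$ of the support element $(x-u,-u)$. By (\ref{width}),
$$ g(v)+g^-(-v)=\|u+v\|-1\le\|v\|^2/2. $$
For small $v$, (\ref{young}) gives $g(v)\ge\|v\|^2-f(v)=\|v\|^2/2+o(\|v\|^2)$. Thus $g^-(v)=o(\|v\|^2)$, and (a) applies at $x-u$ with $A=0$.
\end{proof}

\section{An approximation result}\label{sec4}

The following theorem takes the place of \cite[Theorem 4.1]{BS15}.

\begin{Theorem}\label{T4}
Let $K\in\W$, let $D$ be a closed ball of diameter $1$, and let $\varepsilon>0$. There is a body $Q\in\W$ with $\delta(K,Q)\le\varepsilon$ which, near each of its smooth boundary points $x\in\inn D$, coincides with the ball $B(x-u,1)$, where $u$ is the outer unit normal vector of $Q$ at $x$.
\end{Theorem}

\begin{proof}
Choose a finite set $M\subset K$ with $K\subset M+B(0,\varepsilon)$, and put
$$ P:=\bigcap_{z\in M}B(z,1). $$
The set $M\cup(P\cap D)$ has diameter at most $1$: this is true of $M$ and of $D$, and a point of $M$ is within distance $1$ of every point of $P$. Let $Q$ be any member of $\W$ containing this set (Lemma \ref{Lcomp}).

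Since $M\subset Q$, we have $h(Q,w)\ge h(K,w)-\varepsilon$ for all $w\in\Sn$. Replacing $w$ by $-w$ and using (\ref{width}), we get $h(Q,w)\le h(K,w)+\varepsilon$. Hence $\delta(K,Q)\le\varepsilon$.

Since $Q$ contains $M$ and has diameter $1$, we also have $Q\subset P$, and therefore
$$ Q\cap D=P\cap D. $$
Let $x\in\inn D$ be a smooth boundary point of $Q$, with normal vector $u$. Then $x\in\bd P$, so $\|x-z\|=1$ for some $z\in M$. For any such $z$, the inclusion $Q\subset B(z,1)$ shows that $x-z$ is an outer normal vector of $Q$ at $x$, whence $z=x-u$. Each of the finitely many other balls defining $P$ has $x$ in its interior. Thus $P$, and with it $Q$, coincides with $B(x-u,1)$ near $x$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

We first prove the pointwise theorem. In \cite[Theorem 6.2]{BS15} its first alternative reads $\bar\varrho_s(t)=1$; here we obtain the value $1$ for the sectional radii as well.

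\begin{Theorem}\label{T3}
A typical $K\in\W$ is smooth and strictly convex, and at each of its support elements $(x,u)$ we have
$$ \varrho_s(t)=\bar\varrho_s(t)=1\qquad\text{for every unit vector } t\in u^\perp, $$
or
$$ \varrho_i(t)=0\qquad\text{for some unit vector } t\in u^\perp. $$
\end{Theorem}

\begin{proof}
For $k\in\mathbb N$ and $p\in\mathbb Q^n$, let $\Bc_{k,p}$ consist of those $K\in\W$ for which there are a support element $(x,u)$ with $\|x-p\|\le1/4$ and a unit vector $t\perp u$ such that
\begin{gather}
B(x-u/k,1/k)\subset K,\label{B1}\\
x+\tau t-\left(\tfrac12+\tfrac1k\right)\tau^2u\notin\inn K\qquad\text{for } 0\le\tau\le1/k.\label{B2}
\end{gather}
In view of Lemma \ref{Lsmooth}, it suffices to verify three claims.

\vspace{2mm}

\emph{A smooth body $K\in\W$ for which the assertion fails belongs to some $\Bc_{k,p}$.} Suppose that both alternatives fail at $(x,u)$, and choose $p\in\mathbb Q^n$ with $\|x-p\|\le1/4$. By (\ref{compare}), there is a $t$ with $\varrho_s(t)<1$. This means that $\liminf_{\tau\downarrow0}f(\tau t)/\tau^2>1/2$, so (\ref{B2}) holds for all large $k$.

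Next, let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $u^\perp$. Since $\varrho_i(\pm e_j)>0$, there is a constant $c$ with $f(\pm\tau e_j)\le c\tau^2$ for all $j$ and all small $\tau\ge0$. A vector $y\in u^\perp$ lies in the convex hull of the points $\pm\sqrt n\,\|y\|e_j$, so convexity gives $f(y)\le cn\|y\|^2$ for small $y$. The points $x+y-\eta u$ of $B(x-u/k,1/k)$ satisfy $\eta\ge k\|y\|^2/2$ and lie within distance $2/k$ of $x$. Hence (\ref{B1}) also holds for all large $k$.

\vspace{2mm}

\emph{The set $\Bc_{k,p}$ is closed.} Let $K_j\in\Bc_{k,p}$ converge to $K$. Along a subsequence, the corresponding triples $(x_j,u_j,t_j)$ converge to some $(x,u,t)$. Then $(x,u)$ is a support element of $K$, $\|x-p\|\le1/4$, $t$ is a unit vector orthogonal to $u$, and (\ref{B1}) holds. Condition (\ref{B2}) also passes to the limit, because each interior point of $K$ has a neighbourhood contained in $K_j$ for all large $j$.

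\vspace{2mm}

\emph{The set $\Bc_{k,p}$ has empty interior.} The bodies $Q$ given by Theorem \ref{T4} for $D=B(p,1/2)$ are dense in $\W$. Suppose that one of them belongs to $\Bc_{k,p}$, with the triple $(x,u,t)$. Then $x\in\inn D$, and $x$ is smooth by (\ref{B1}). So $Q$ coincides with $B(x-u,1)$ near $x$. But the squared distance from $x-u$ to the point in (\ref{B2}) is
$$ \tau^2+\left(1-\left(\tfrac12+\tfrac1k\right)\tau^2\right)^2=1-\tfrac2k\tau^2+O(\tau^4). $$
For small $\tau>0$ this point therefore lies in $\inn Q$, a contradiction.
\end{proof}

From now on, let $K$ have the properties listed in Theorem \ref{T3}. At a normal point of $K$, (\ref{Af}) shows that $\varrho(t)=1/\langle Ct,t\rangle$ exists and is positive for every unit vector $t\in u^\perp$. The first alternative of Theorem \ref{T3} must then hold. Consequently,
\begin{equation}\label{key}
\text{at every normal point, $C=I$ and $\varrho(t)=\bar\varrho(t)=1$ for all $t$.}
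\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Almost every $u\in\Sn$ satisfies (\ref{Ag}). If $A$ is singular, then the radius of curvature vanishes in the directions of its kernel, by Lemma \ref{Ldual}(a). Otherwise, by Lemma \ref{Ldual}(b), the boundary point with normal vector $u$ is a normal point, with $C=A^{-1}$. By (\ref{key}), $A=I$ and all radii of curvature at $u$ equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $N$ of normal points has full measure in $\bd K$, so (\ref{key}) proves the first assertion. In particular, $N$ is uncountable and dense in $\bd K$. Since $K$ is smooth, its outer unit normal vector $u(x)$ depends continuously on $x$, and $x\mapsto x-u(x)$ is a continuous involution of $\bd K$. The image of $N$ under this map is therefore uncountable and dense as well. By (\ref{key}) and Lemma \ref{Ldual}(c), all radii of curvature vanish at each of its points.
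\end{proof}

\section{Appendix}

For the reader's convenience we prove Lemma \ref{Lcomp}. The argument is an algebraic form of the usual one with circular arcs, for which see, for example, \cite[Section 2]{Hyn23}.

\begin{proof}[Proof of Lemma \ref{Lcomp}]
By Zorn's lemma, the given set lies in a set $Q$ that is maximal among the sets of diameter at most $1$. Maximality gives $Q=\bigcap_{z\in Q}B(z,1)$, so $Q$ is a convex body, and its widths are at most $1$. Let $u\in\Sn$, and let $x$ maximize $\langle\cdot,u\rangle$ on $Q$. We only have to show that $x-u\in Q$.

For $y\in Q$ and $0<\lambda<1$, put $m:=(1-\lambda)x+\lambda y$ and $r:=\frac12\lambda(1-\lambda)\|y-x\|^2<1$. For every $z\in Q$,
$$ \|m-z\|^2=(1-\lambda)\|x-z\|^2+\lambda\|y-z\|^2-2r\le1-2r\le(1-r)^2. $$
Hence $m+ru\in Q$, and the choice of $x$ gives $\lambda\langle y-x,u\rangle+r\le0$. Dividing by $\lambda$ and letting $\lambda\downarrow0$, we obtain $2\langle y-x,u\rangle+\|y-x\|^2\le0$, that is, $\|y-(x-u)\|\le1$. Since $y\in Q$ was arbitrary, $x-u\in Q$.
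\end{proof}

\end{document}
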